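# Sharp linear stability for the first eigenvalues of Kähler manifolds with positive Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,\omega)$ be a compact Kähler manifold of dimension $n\ge2$ with $\mathrm{Ric}(\omega)\ge\omega$. If $\delta=\lambda_{n^2+1}-1$ is small, we show that $M$ is biholomorphic to $\mathbb{CP}^n$, to $\mathbb{CP}^{n-1}\times\mathbb{CP}^1$, or to the quadric threefold. Its Gromov–Hausdorff distance to the Kähler–Einstein model and its volume deficit are both bounded above and below by dimensional multiples of $\delta$. After a biholomorphism, $\omega$ dominates $1-C\delta$ times the model metric at every point. The index $n^2+1$ and the linear rate are optimal.

## 1. Introduction

Throughout, $(M,\omega)$ is a compact connected Kähler manifold of complex dimension $n\geq 2$ with
$$\theta:=\mathrm{Ric}(\omega)-\omega\ge0 .$$
We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\Delta=\mathrm{tr}_\omega dd^c$, which is half the Riemannian Laplacian. The nonzero eigenvalues of $-\Delta$ satisfy $1\le\lambda_1\le\lambda_2\le\cdots$.

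A *model* is one of the following Hermitian symmetric spaces $(Z,\omega_0)$, normalized by $\mathrm{Ric}(\omega_0)=\omega_0$. We put $E=\ker(\Delta_0+1)$ and $N_Z=\dim E$.

| $Z$ | $\mathbb{CP}^n$ | $\mathbb{CP}^{n-1}\times\mathbb{CP}^1$ | the quadric $Q^3$ (if $n=3$) |
|---|---|---|---|
| $N_Z$ | $n^2+2n$ | $n^2+2$ | $n^2+1$ |
| $c_1^n$ | $(n+1)^n$ | $2n^n$ | $2n^n$ |

### Known results

Chu, Wang and Zhang [CWZ] proved that $\lambda_{n^2+3}=1$ characterizes $\mathbb{CP}^n$, and that $\lambda_{n^2+1}=1$ characterizes the three models. They proved almost rigidity at index $n^2+1$ for Kähler–Einstein metrics, and at index $n^2+3$ for almost Kähler–Einstein metrics in $2\pi c_1(M)$. They conjectured almost rigidity at index $n^2+3$ in general.

H. Wang [W] proved this conjecture: if $\lambda_{n^2+3}$ is close to $1$, then $M$ is biholomorphic and Gromov–Hausdorff close to $\mathbb{CP}^n$. He also proved that $n^2+1$ is the sharp index for a volume lower bound. As he points out, his theorem is qualitative. It gives no power-law estimate like Aubry's [A] for the Riemannian sphere.

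For the volume, Zhang [Z] proved $\mathrm{Vol}(M)\le \mathrm{Vol}(\mathbb{CP}^n)$. Datar, Seshadri and Song [DSS] proved that almost equality implies Gromov–Hausdorff closeness to $\mathbb{CP}^n$, again without a rate. Li, Miao and Zhang [LMZ] found the sharp volume gap for the biholomorphism type.

### New results

**Theorem A.** *There are $\delta_0(n)>0$ and $C=C(n)$ with the following property. Suppose that $\mathrm{Ric}(\omega)\ge\omega$ and $\delta:=\lambda_{n^2+1}-1\le\delta_0$. Then $M$ can be identified biholomorphically with a model $(Z,\omega_0)$ so that the following hold.*

**(a)** *Each of the numbers*
$$d_{GH}\big((M,\omega),(Z,\omega_0)\big),\qquad \varepsilon:=1-\frac{\mathrm{Vol}(M,\omega)}{\mathrm{Vol}(Z,\omega_0)},\qquad \lambda_{N_Z}-1$$
*lies between $\delta/C$ and $C\delta$. Moreover $\lambda_{N_Z+1}\ge1+1/C$.*

**(b)** *We have $\omega\ge(1-C\delta)\omega_0$ on $Z$, and $|d_\omega-d_{\omega_0}|\le C\delta$ on $Z\times Z$.*

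**(c)** *We have $\|\omega-\omega_0\|_{L^p(\omega_0)}\le Cp\,\delta$ for every real $p\ge1$ with $Cp\,\delta\le1$.*

**(d)** *Let $\sigma_1\le\dots\le\sigma_{N_Z}$ be the eigenvalues of the Rayleigh quotient*
$$\frac{\frac12\int_Z\theta(\nabla^0u,J\nabla^0u)\,\omega_0^n}{\int_Zu^2\,\omega_0^n},\qquad u\in E .$$
*Then $|\lambda_k-1-\sigma_k|\le C\delta^2$ for $1\le k\le N_Z$.*

For $\mathbb{CP}^n$ this gives an estimate with no smallness assumption.

**Corollary B.** *Every $(M,\omega)$ with $\mathrm{Ric}(\omega)\geq\omega$ satisfies*
$$d_{GH}(M,\mathbb{CP}^n)\ \asymp\ 1-\frac1{\lambda_{n^2+3}}\ \asymp\ 1-\frac{\mathrm{Vol}(M)}{\mathrm{Vol}(\mathbb{CP}^n)},$$
*where $\asymp$ denotes two-sided bounds with constants depending only on $n$.*

Thus the qualitative theorems of [W] and [DSS] become two-sided linear estimates. The complex structure is also determined at the smaller index $n^2+1$, with no Einstein condition. This index cannot be lowered (§8). The constants come from compactness arguments and are not explicit.

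### Method and conventions

Sections 2–4 are qualitative. The eigenfunction map and its degree go back to Petersen [P] and Aubry [A]. The limiting Lie algebra, the independence of commuting gradients, the dimension count and the use of the coadjoint image in §2 are due to Wang [W]. We need control of the differential of the map on the smooth manifolds, so we give a direct proof that avoids calculus on limit spaces. Sections 5–7 contain the linear estimates, which are the main contribution.

Integrals and $L^p$ norms of functions and tensors use the normalized volume measure $m$. Since $\mathrm{Ric}_g\ge g$, the following standard facts hold with dimensional constants and without a volume lower bound.

- The diameter is bounded, $m(B_r)\ge cr^{2n}$ for $r\le1$, and the $L^1$ Poincaré inequality holds.
- The heat semigroup satisfies $\|P_t\|_{L^1\to L^\infty}\le C(t)$ and $|P_tu-u|\le C\sqrt t\,\mathrm{Lip}(u)$.
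- The number of eigenvalues $\le2$ is bounded. The corresponding unit eigenfunctions satisfy $|u|+|\nabla u|\le C$ and $\|\nabla^2u\|_2\le C$.

Arguing by contradiction, it suffices to prove the following: every sequence $(M_i,\omega_i)$ with $\lambda_{n^2+1}\to1$ has a subsequence on which Theorem A holds with a constant independent of $i$. We fix such a sequence. We pass to subsequences freely, take $i$ large, and usually omit the index $i$. Constants $C,c>0$ are independent of $i$.

## 2. The eigenfunction map

We may assume that $\lambda_N\to1$ and $\lambda_{N+1}\ge1+c$ for some $N\ge n^2+1$. Let $\mu=(u_1,\dots,u_N):M\to\mathbb R^N$ consist of the first $N$ orthonormal eigenfunctions.

**Proposition 1.** *There is a compact submanifold $O\subset\mathbb R^N$ with a Kähler structure $(g_O,\omega_O)$ isomorphic to a model, on which all linear functions satisfy $\Delta\ell=-\ell$, such that $\sup_M\mathrm{dist}(\mu,O)\to0$. If $\pi$ is the nearest-point projection to $O$ and $F=\pi\circ\mu$, then*
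$$\|\mu-F\|_{W^{1,2}}+\|F^*g_O-g\|_1+\|F^*\omega_O-\omega\|_1\to0,\qquad \mathrm{Lip}(F)\le1+o(1).\tag{1}$$

We prove this in five steps.

### Step 1: the Lie algebra and the limiting jet

For $\xi\in\mathbb R^N$ put $u_\xi=\langle\mu,\xi\rangle$, $V_\xi=\nabla^{1,0}u_\xi$ and $S_\xi=\nabla^2u_\xi$. Let $S_\xi^-$ be the part of $S_\xi$ that anticommutes with $J$. For an eigenfunction $u$ with $V=\nabla^{1,0}u$, Bochner's formula reads
$$\int|\bar\partial V|^2+\theta_{j\bar k}V^j\overline{V^k}=\lambda(\lambda-1)\int u^2.$$
Writing $\vartheta=\mathrm{Ric}_g-g\geq0$, we obtain
$$\|S^-_\xi\|_2+\|\bar\partial V_\xi\|_2+\int\vartheta(\nabla u_\xi,\nabla u_\xi)\to0.\tag{2}$$

Let $\{u,v\}=\langle J\nabla u,\nabla v\rangle$. For $u=u_\xi$ and $v=u_\eta$, commuting derivatives gives
$$(\Delta+1)\{u,v\}=\{(\Delta+1)u,v\}+\{u,(\Delta+1)v\}+\vartheta(J\nabla u,\nabla v)+\langle JS_\xi^-,S_\eta^-\rangle .$$
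By (2), this tends to $0$ in $L^1$.

Let $r$ be $\{u,v\}$ minus its projection onto $\mathrm{span}(u_1,\dots,u_N)$. Then $r$ is bounded and has mean zero. The spectral gap gives
$$c\|r\|_{W^{1,2}}^2\le-\int r(\Delta+1)\{u,v\}\to0.\tag{3}$$

Define a bracket on $\mathbb R^N$ by $\langle[\xi,\eta],\zeta\rangle=\lim\int\{u_\xi,u_\eta\}u_\zeta$. This trilinear form is alternating. The Poisson Jacobi identity says that the cyclic sum over $\xi,\eta,\zeta$ of $\int\{u_\xi,u_\eta\}\{u_\zeta,u_\tau\}$ vanishes. By (3), the limiting bracket satisfies the Jacobi identity.

Thus $\mathfrak g=\mathbb R^N$ is a Lie algebra with an invariant inner product. It splits orthogonally as $\mathfrak z\oplus\bigoplus_j\mathfrak g_j$, where $\mathfrak z$ is the center and the $\mathfrak g_j$ are compact simple.

Choose an $m$-random point of $M$ and a random unitary frame there. Record the jet $(x,L,S)$, where $x=\mu\in\mathfrak g$, $L\xi=\nabla u_\xi\in\mathbb C^n$ and $S=(S_\xi)$. The laws of these jets are tight, so we may assume that they converge weakly. By (2) and (3), almost surely in the limit each $S_\xi$ commutes with $J$, and
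$$\langle JL\xi,L\eta\rangle=\langle x,[\xi,\eta]\rangle,\qquad L[\xi,\eta]=S_\eta JL\xi-S_\xi JL\eta\tag{4}$$
for all $\xi,\eta$. The limiting law also satisfies
$$\mathbb E\langle x,\xi\rangle^2=|\xi|^2,\qquad \mathbb E|L\xi|^2=2|\xi|^2.\tag{5}$$
Below, "a.s." refers to this law. A continuous function of the jet that vanishes a.s. tends to $0$ in measure on $M_i$.

### Step 2: a zero–one law

*For fixed $\xi_1,\dots,\xi_k$, the element $L\xi_1\wedge\dots\wedge L\xi_k\in\Lambda^k_{\mathbb C}\mathbb C^n$ is either a.s. zero or a.s. nonzero.*

Let $s=V_{\xi_1}\wedge\dots\wedge V_{\xi_k}$, scaled by a fixed constant so that $|s|^2\le e^{-2}$. Then $\|\nabla s\|_2\le C$ and $\|\bar\partial s\|_2\to0$. With $\theta$ acting as a derivation,
$$0\le\langle\theta s,s\rangle\le C\sum_j\langle\theta V_{\xi_j},V_{\xi_j}\rangle\to0\quad\text{in }L^1.$$
The Bochner formula is
$$\Delta|s|^2=|\nabla^{1,0}s|^2+|\bar\partial s|^2-2\mathrm{Re}\langle\bar\partial^*\bar\partial s,s\rangle-k|s|^2-\langle\theta s,s\rangle.$$

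Fix $0<t<e^{-2}$, and put $\rho=|s|^2+t$ and $h=-\log\rho\ge1$. Since $|\partial|s|^2|\le|s|(|\nabla^{1,0}s|+|\bar\partial s|)$,
$$\Delta h\le k+\rho^{-1}\big(2\mathrm{Re}\langle\bar\partial^*\bar\partial s,s\rangle+\langle\theta s,s\rangle+2|\nabla^{1,0}s||\bar\partial s|\big).$$
Divide by $h$ and integrate. Integrating the $\bar\partial^*$ term by parts shows that all terms in the parentheses contribute $o(1)$ for fixed $t$. So $b_t=\log h$ satisfies
$$\limsup_i\int|\partial b_t|^2\le k.\tag{6}$$

Since $\lambda_1\ge1$, the variance of $b_t$ in the limiting law is at most $k$ for every $t$. If the event $s=0$ had probability strictly between $0$ and $1$, this variance would diverge as $t\to0$. This proves the zero–one law.

By (5), it follows that $L\xi\ne0$ a.s. for each fixed $\xi\neq0$. For $u=u_\xi$ we also have
$$\int\frac{t^2}{t^2+u^2}|\partial u|^2=-\int t\arctan(u/t)\,\Delta u\le Ct.$$
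Letting $i\to\infty$ and then $t\to0$ gives $\langle x,\xi\rangle\ne0$ a.s. In particular, *a.s. $x$ has a nonzero component in every $\mathfrak g_j$.*

### Step 3: $L$ is a.s. injective on $\mathfrak z$

Choose $\xi_1,\dots,\xi_k\in\mathfrak z$ with a.s. nonzero wedge $s$, with $k$ maximal. Suppose that some $\xi_0\in\mathfrak z$ lies outside their span.

On $\{s\ne0\}\subset M$, let $\sum a_jL\xi_j$ be the real orthogonal projection of $L\xi_0$ onto the real span of the $L\xi_j$. Put $\zeta=\xi_0-\sum a_j\xi_j$. Differentiating $\langle L\zeta,L\xi_l\rangle=0$ gives
$$\sum_j\langle L\xi_j,L\xi_l\rangle\nabla a_j=S_\zeta L\xi_l+S_{\xi_l}L\zeta.\tag{7}$$

In the limit, $L\xi_0$ is a complex combination of the $L\xi_j$, by maximality. The coefficients are real, because the Hermitian Gram matrix of $L\mathfrak z$ is real by (4). So $L\zeta=0$ a.s. The second identity in (4) then gives $S_\zeta L\xi_l=0$. Thus the right side of (7) vanishes a.s.

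Put $\chi_t=(1-2b_t/\log\log(1/t))_+$. This function is supported where $|s|\ge c(t)>0$. For fixed $t$, the function $\chi_t|\nabla a_j|$ is therefore bounded in $L^2$. It tends to $0$ in measure, hence in $L^1$. Together with (6), this gives
$$\limsup_i\|\nabla(\chi_t\arctan a_j)\|_1\le C/\log\log(1/t).$$

Apply the $L^1$ Poincaré inequality, let $i\to\infty$, and then let $t\to0$. Since $\chi_t\to1$ a.s., each $a_j$ is a.s. constant. Then $L\zeta=0$ a.s. for a fixed $\zeta\ne0$, contradicting (5). So the $\xi_j$ span $\mathfrak z$, which proves the claim.

### Step 4: the orbit

Fix a limiting jet with the almost sure properties above. Let $2d_j>0$ be the real dimension of the adjoint orbit of the $\mathfrak g_j$-component of $x$, and put $d=\sum d_j$. Let $\mathfrak g_x$ be the centralizer of $x$.

By (4), $L(\mathfrak g_x^\perp)$ is a symplectic subspace of $\mathbb C^n$ of real dimension $2d$. The space $L\mathfrak z$ is isotropic and lies in its symplectic complement. Hence $\dim\mathfrak z\le n-d$.

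The minimal complex dimensions of nonzero adjoint orbits of compact simple groups are:

| $A_l$ | $B_l,C_l$ | $D_l\ (l\ge4)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $l$ | $2l-1$ | $2l-2$ | $5$ | $15$ | $16$ | $27$ | $57$ |

It follows that $\dim\mathfrak g_j\le d_j^2$, with two exceptions:

- $\mathfrak g_j=\mathfrak{su}(d_j+1)$, with orbit $\mathbb{CP}^{d_j}$;
- $\mathfrak g_j=\mathfrak{so}(5)$ and $d_j=3$, with orbit $Q^3$ or $\mathbb{CP}^3$.

In all cases $\dim\mathfrak g_j\le d_j^2+2d_j$. Therefore
$$n^2+1\le N\le d^2+d+n-2\sum_{j<l}d_jd_l.$$
This forces $d=n$, $\mathfrak z=0$ and $\sum_{j<l}d_jd_l\le n-1$.

If $\mathfrak g$ is simple, it is one of the two exceptions. Otherwise it has two factors, with $(d_1,d_2)=(n-1,1)$ and $\dim\mathfrak g_1\ge n^2-2$, so $\mathfrak g=\mathfrak{su}(n)\oplus\mathfrak{su}(2)$. In every case the orbit of $x$ is biholomorphic to a model. Also $L$ is onto, with kernel $\mathfrak g_x$.

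If $P$ is an invariant polynomial on $\mathfrak g$, then $\nabla P(x)\in\mathfrak g_x$. Hence $\nabla(P\circ\mu)\to0$ in $L^2$, and $P(x)$ is a.s. constant by the Poincaré inequality. Finitely many invariant polynomials separate the orbits, so $x$ lies a.s. in a single orbit $O$. The maps $\mu$ are uniformly Lipschitz and $m(B_r)\ge cr^{2n}$. It follows that $\sup\mathrm{dist}(\mu,O)\to0$.

### Step 5: the metric

Give $O$ the standard invariant Kähler structure for which the linear functions $\ell_\xi=\langle\cdot,\xi\rangle$ satisfy $\{\ell_\xi,\ell_\eta\}=\ell_{[\xi,\eta]}$.

For $\zeta\in\mathfrak g_x$, (4) gives $L[\zeta,\eta]=-S_\zeta JL\eta$, and $S_\zeta J$ is skew. So $L$ induces a $\mathfrak g_x$-invariant inner product on $\mathfrak g/\mathfrak g_x$ that is compatible with the symplectic form $\langle x,[\cdot,\cdot]\rangle$.

Such an inner product is unique. Indeed, the root planes of a maximal torus of $\mathfrak g_x$ are inequivalent irreducible real representations, and compatibility fixes the scale on each plane. Therefore $L\xi\mapsto\nabla\ell_\xi(x)$ is a unitary map $\mathbb C^n\to T_xO$. Equivalently, the limiting differential $d\mu=L^*$ is a.s. a unitary map onto $T_xO$. This proves the first assertion of (1).

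Each factor of $O$ has $b_2=1$. Its invariant Kähler metric is therefore Einstein, with some constant $\kappa_j>0$, and hence is the symmetric metric. For $\xi\in\mathfrak g_j$, the function $\ell_\xi$ is a Killing potential of mean zero, so $\Delta\ell_\xi=-\kappa_j\ell_\xi$. For an orthonormal basis $\xi_a$ of $\mathfrak g_j$, the sum $\sum\ell_{\xi_a}^2$ is constant. Thus $\sum|\nabla\ell_{\xi_a}|^2=2\kappa_j\sum\ell_{\xi_a}^2$, and (5) gives $\kappa_j=1$.

It remains to bound $\mathrm{Lip}(F)$. For $|\xi|\le1$, Bochner's formula gives $\Delta|\nabla u_\xi|^2\ge-C$. The function $H_\xi=|\nabla\ell_\xi|^2\circ F$ is uniformly Lipschitz, and $|\nabla u_\xi|^2-H_\xi\to0$ in $L^1$. Hence, for each fixed $t\in(0,1)$,
$$|\nabla u_\xi|^2\le P_t|\nabla u_\xi|^2+Ct\le H_\xi+C\sqrt t+o(1).$$
So $|\nabla u_\xi|^2\le H_\xi+o(1)$, uniformly on $M$ and for bounded $\xi$.

Given $z\in M$ and a unit covector $\eta$ at $F(z)$, take $\xi=\eta\circ d\pi_{\mu(z)}$. Then $F^*\eta=du_\xi(z)$, while $d\ell_\xi=\eta+o(1)$ at $F(z)$. Hence $|F^*\eta|\le1+o(1)$. This proves Proposition 1. ∎

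## 3. The complex structure

**Proposition 2.** *For large $i$, the map $F$ has degree one and induces an isomorphism on integral cohomology, and $M$ is biholomorphic to $O$. Moreover $\mathrm{Vol}(M)\to\mathrm{Vol}(O)$.*

*Proof.* By (1), $\deg F\cdot\mathrm{Vol}(O)/\mathrm{Vol}(M)\to1$. Zhang's bound [Z] gives
$$\frac{\mathrm{Vol}(M)}{\mathrm{Vol}(O)}\le\frac{(n+1)^n}{2n^n}<2.$$
So $\deg F=1$, and the volumes converge.

A subsequence converges to a noncollapsed limit $X$, whose volume is $\mathrm{Vol}(O)$ by volume convergence [CC]. The maps $F$ converge to a surjective $1$-Lipschitz map $X\to O$. A surjective $1$-Lipschitz map between noncollapsed Ricci limits of equal dimension and volume is an isometry [LW, Theorem A]. So $M_i\to O$, and $M_i$ is diffeomorphic to $O$ for large $i$ by [CC, I, Theorem A.1.12].

A map of degree one is split injective on integral cohomology. Here the groups are free of equal rank, so $F^*$ is an isomorphism. Pairing $\omega-F^*\omega_O$ with pullbacks of closed forms and using (1), we get
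$$(F^*)^{-1}[\omega]\to[\omega_O].$$

*The case $O=\mathbb{CP}^n$ or $Q^3$.* Let $a$ be the pullback of the ample generator. Then $[\omega]=2\pi t_ia$, where $t_i$ tends to $n+1$ or $3$, respectively. Write $c_1(M)=pa$ with $p\in\mathbb Z$. Since $\theta\ge0$, we have $p\ge t_i$, so $p\ge n+1$ or $p\geq3$, respectively.

By Kobayashi–Ochiai [KO], a Fano $n$-fold of index at least $n+1$ is $\mathbb{CP}^n$, and one of index $n$ is a quadric. When $O=Q^3$, the relation $a^3=2$ excludes $\mathbb{CP}^3$. So $M\cong O$.

*The case $O=\mathbb{CP}^{n-1}\times\mathbb{CP}^1$.* Let $a,b$ be the pullbacks of the two hyperplane classes. Then $a^n=b^2=0$ and $a^{n-1}b=1$. Also $[\omega]=2\pi(s_ia+t_ib)$ with $(s_i,t_i)\to(n,2)$.

Write $\omega_O=\omega'+\omega''$ according to the factors. The forms $\pm\omega'\pm\omega''$ have comass one, and $\mathrm{Lip}(F)\le1+o(1)$. So, uniformly over complex curves $\Gamma\subset M$,
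$$n|a\cdot\Gamma|+2|b\cdot\Gamma|\le(1+o(1))(s_i\,a\cdot\Gamma+t_i\,b\cdot\Gamma)\le(1+o(1))\,c_1(M)\cdot\Gamma.$$
By the cone theorem [KM], the cone of curves of $M$ is generated by curves with $c_1(M)\cdot\Gamma\le n+1$. For these curves, $a\cdot\Gamma$ and $b\cdot\Gamma$ are bounded integers. The first inequality forces them to be nonnegative for large $i$. Hence $a$ and $b$ are nef.

By the base-point-free theorem [KM], $a$ and $b$ are pulled back from ample line bundles $A$ and $B$ under surjections onto normal projective varieties $Y'$ and $Y''$. These have dimensions $n-1$ and $1$. The product map $G:M\to Y'\times Y''$ contracts no curve, so it is finite. Moreover
$$1=a^{n-1}b=\deg G\cdot A^{n-1}\cdot\deg B.$$
Thus $G$ is finite and birational onto a normal variety, so it is an isomorphism. Both factors are then smooth Fano varieties, and $Y''=\mathbb{CP}^1$.

Finally, write $c_1(M)=pa+qb$. Since $[\theta]\,a^{n-2}b\ge0$, we have $p\ge s_i$, so $p\ge n$. By [KO], $Y'=\mathbb{CP}^{n-1}$. ∎

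## 4. The balanced identification

Let $(Z,\omega_0)$ be the model isomorphic to $O$. Its standard embedding as an adjoint orbit, scaled on each factor, is an isometric embedding $y=(y_a):Z\to\mathbb R^{N_Z}$. The components $y_a$ form a basis of $E$, and $|y|^2=n$.

For every smooth positive measure $\nu$ on $Z$, there is a holomorphic automorphism $\Phi$ with $\int y\circ\Phi\,d\nu=0$. This extension of Hersch's balancing lemma is due to [BLY] for $\mathbb{CP}^n$ and to [BG] for flag manifolds. We may therefore identify $M$ with $Z$ so that
$$\int_Zu\,\omega^n=0\qquad\text{for all }u\in E.\tag{8}$$

Put
$$\alpha=\omega-\omega_0,\qquad f=\log(\omega^n/\omega_0^n),\qquad \varepsilon=1-[\omega]^n/[\omega_0]^n.$$
Then $\varepsilon\to0$, and
$$-dd^cf=\alpha+\theta.\tag{9}$$
We have $\varepsilon[\omega_0]^n=\sum_{j=0}^{n-1}[\theta][\omega_0]^j[\omega]^{n-1-j}$. The terms are nonnegative and nondecreasing in $j$. With $m_0$ the normalized measure of $\omega_0$, it follows that
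$$0\le\varepsilon\le\int\mathrm{tr}_0\theta\,dm_0=-\int\mathrm{tr}_0\alpha\,dm_0\le n\varepsilon.\tag{10}$$

**Lemma 3.** *We have $e^f\to1$ in $L^p(m_0)$ for every $p<\infty$.*

*Proof.* Until the last paragraph, norms refer to $\omega$. We have
$$\sum_a\int(|\partial y_a|^2-y_a^2)\,dm=\int(\mathrm{tr}_\omega\omega_0-n)\,dm=n\frac{[\theta][\omega]^{n-1}}{[\omega]^n}\to0.$$
By (8) and the spectral gap, $\|y-T_i\mu\|_{W^{1,2}}\to0$ for a bounded sequence of linear maps $T_i$. We may assume $T_i\to T$. By (1),
$$\|y-TF\|_{W^{1,2}}\to0.\tag{11}$$

The maps $F$ are uniformly Lipschitz and onto, so (11) implies $T(O)\subset y(Z)$. Let $\tau=y^{-1}\circ T:O\to Z$. The components of $T|_O$ have eigenvalue $1$, and $|T|^2=n$ on $O$. Applying the Laplacian to $|T|^2$ gives $|d\tau|^2=2n$ everywhere.

Extend $\omega_0$ and $g_0$ from $y(Z)$ to smooth compactly supported tensors on $\mathbb R^{N_Z}$. Then (11) gives
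$$\|\omega_0-F^*\tau^*\omega_0\|_1+\|g_0-F^*\tau^*g_0\|_1\to0.\tag{12}$$
Let $\gamma$ be a closed $(2n-2)$-form on $O$ with integral periods. The number $\int(\omega_0-F^*\tau^*\omega_0)\wedge F^*\gamma$ lies in $2\pi\mathbb Z$ and tends to $0$, so it vanishes for large $i$. Since $F^*$ is onto in cohomology, $F^*\tau^*[\omega_0]=[\omega_0]$. Hence $\deg\tau=1$.

The arithmetic–geometric mean inequality gives $|\mathrm{Jac}\,\tau|\le1$. Since $\mathrm{Vol}(O)=\mathrm{Vol}(Z)$, equality holds everywhere, and so $\tau^*g_0=g_O$. Now (1) and (12) give $\|g_0-g\|_1\to0$. Thus $f\to0$ in $m$-measure. Because $\varepsilon\to0$, also $f\to0$ in $m_0$-measure.

The function $-f$ is $\omega_0$-plurisubharmonic, since $\omega_0-dd^cf=\mathrm{Ric}(\omega)>0$. By compactness of sup-normalized $\omega_0$-plurisubharmonic functions, $f\to0$ in $L^1(m_0)$. By Demailly–Kollár [DK, Theorem 0.2], if plurisubharmonic functions $v_i$ converge in $L^1_{loc}$ to a smooth $v$, then $e^{-pv_i}\to e^{-pv}$ in $L^1_{loc}$ for all $p>0$. Applying this in charts proves the lemma. ∎

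## 5. Linear estimates for the metric

From now on, norms and integrals refer to $\omega_0$ unless indicated otherwise.

**Proposition 4.** *We have $\omega\ge(1-C\varepsilon)\omega_0$ and $dd^cf\le C\varepsilon\omega_0$. For every $p\ge1$ with $Cp\,\varepsilon\le1$,*
$$\|f\|_p+\|\alpha\|_p\le Cp\,\varepsilon.$$

*Proof.* Let $\beta$ be the harmonic part of $\theta$. By (10), $|\beta|\le C\varepsilon$. Write $\theta=\beta+dd^c\psi$ with $\sup\psi=0$. Since $dd^c\psi\ge-C\varepsilon\omega_0$, we have $\|\psi\|_q\le C_q\varepsilon$ for every finite $q$. Put $\varphi=-f-\psi$. By (9),
$$\alpha=-\beta+dd^c\varphi.\tag{13}$$

**Step 1: an integral estimate.** Let $R=\int(e^f-1-f)\ge0$. Since $\int e^f=1-\varepsilon$, we have $\int f=-\varepsilon-R$. By (8), $|\int y_af|\le CR$. Hence
$$\Big|\int\varphi\Big|+\sum_a\Big|\int y_a\varphi\Big|\le C(\varepsilon+R).$$
Concavity of the logarithm gives $\mathrm{tr}_0\alpha\ge f$, so
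$$(\Delta_0+1)\varphi=(\mathrm{tr}_0\alpha-f)+\mathrm{tr}_0\beta-\psi\ge-C\varepsilon.$$
This lower bound and the bound on the integral give $\|(\Delta_0+1)\varphi\|_1\le C(\varepsilon+R)$.

Fix $1<q<n/(n-1)$. On $E^\perp$, the inverse of $\Delta_0+1$ is bounded from $L^1$ to $L^q$. Therefore
$$\|\varphi\|_q+\|f\|_q\le C(\varepsilon+R).$$
On the other hand, Lemma 3 gives
$$R\le\int f(e^f-1)\le\|f\|_q\|e^f-1\|_{q'}\le o(1)(\varepsilon+R).$$
So $R\le\varepsilon$ for large $i$, and
$$\|f\|_1+\|\Delta_0\varphi\|_1\le C\varepsilon.\tag{14}$$

If $\varepsilon=0$, this gives $\omega=\omega_0$, and all of Theorem A is immediate. We assume $\varepsilon>0$ from now on.

The Calderón–Zygmund weak $(1,1)$ estimate, together with (13) and (14), gives $m_0\{|\alpha|>t\}\le C\varepsilon/t$. Consequently
$$\int|\alpha|^{1/2}\le C\varepsilon^{1/2}.\tag{15}$$

**Step 2: a rough lower bound.** We have $(\omega_0-\beta+dd^c\varphi)^n=e^f\omega_0^n$. Here $\|e^f\|_2\le C$, and $\omega_0-\beta\to\omega_0$ smoothly. Kołodziej's uniform estimate for $L^2$ densities [K] gives $\mathrm{osc}\,\varphi\le C$.

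The Chern–Lu inequality and (13) give
$$\Delta_\omega\log\mathrm{tr}_\omega\omega_0\ge-C\,\mathrm{tr}_\omega\omega_0,\qquad \Delta_\omega\varphi\le n-\tfrac12\mathrm{tr}_\omega\omega_0.$$
The maximum principle for $\log\mathrm{tr}_\omega\omega_0-A\varphi$, with $A$ large, yields $\omega_0\le C\omega$.

**Step 3: the sharp lower bound.** Let $\Lambda\le C$ be the largest eigenvalue of $\omega_0$ relative to $\omega$. We claim that, in the barrier sense,
$$\Delta_\omega\log\Lambda\ge1-\Lambda.\tag{16}$$
Barriers for the largest eigenvalue are used in the same way by Ni [N].

Near a given point, choose a holomorphic $1$-form $\zeta$ whose value at the point maximizes $|\zeta|^2_\omega/|\zeta|_0^2$, and with $\nabla^0\zeta=0$ there. Then $\log|\zeta|_\omega^2-\log|\zeta|_0^2$ touches $\log\Lambda$ from below. Bochner's formula and $\mathrm{Ric}(\omega)\ge\omega$ give $\Delta_\omega\log|\zeta|^2_\omega\ge1$.

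At the point, $dd^c\log|\zeta|_0^2$ is the curvature form $R^0(v,\bar v,\cdot,\cdot)$, where $v$ is the unit vector dual to $\zeta$. This form is nonnegative, because the models have nonnegative bisectional curvature. Its $\omega_0$-trace is $1$, so its $\omega$-trace is at most $\Lambda$. This proves (16).

Put $w=(\log\Lambda)_+$. Since $\Lambda\le C$, we have $w\le C|\alpha|$, and $\Delta_\omega w\ge-Cw$ in the barrier sense. The parabolic maximum principle gives $w\le e^CP_1^\omega w$. By the heat kernel bound for $\omega$ and (15),
$$\sup w\le C\int we^f\le C(\sup w)^{3/4}\Big(\int w^{1/2}\Big)^{1/2}\|e^f\|_2\le C(\sup w)^{3/4}\varepsilon^{1/4}.$$
Thus $w\le C\varepsilon$, and so $\omega\ge(1-C\varepsilon)\omega_0$.

**Step 4: upper bounds.** By (9), $dd^cf\le C\varepsilon\omega_0$. So $-f/(C\varepsilon)$ is $\omega_0$-plurisubharmonic, and it is bounded in $L^1$ by (14). Such functions are uniformly bounded above and uniformly exponentially integrable [T]. Hence
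$$\int e^{c|f|/\varepsilon}\le C.$$

The eigenvalues of $\omega$ relative to $\omega_0$ are at least $e^{-C\varepsilon}$, and their product is $e^f$. So $|\alpha|\le Che^h$, where $h=|f|+C\varepsilon$. The exponential bound gives $\|h\|_{2p}\le Cp\,\varepsilon$, and it gives $\|e^h\|_{2p}\le C$ when $Cp\,\varepsilon\le1$. Hölder's inequality completes the proof. ∎

Since $\omega\ge\omega_0/2$, we also have the pointwise estimate
$$|f-\mathrm{tr}_0\alpha|\le C|\alpha|^2.\tag{17}$$

## 6. The eigenvalues

For $u\in E$, let $V=\nabla^{1,0}u$ be its holomorphic gradient with respect to $\omega_0$, and put
$$Q_\theta(u)=\int\theta_{j\bar k}V^j\overline{V^k}.$$
The eigenvalues of $Q_\theta$ are the numbers $\sigma_k$ of Theorem A. By (10), $0\le\sigma_k\le C\varepsilon$.

**Proposition 5.** *We have $|\lambda_k-1-\sigma_k|\le C\varepsilon^2$ for $k\le N_Z$, and $\lambda_{N_Z+1}\ge1+c$. Moreover $\sigma_{n^2+1}\ge c\varepsilon$. In particular,*
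$$c\varepsilon\le\lambda_{n^2+1}-1\le\lambda_{N_Z}-1\le C\varepsilon.\tag{18}$$

*Proof.* Put
$$\mathcal B(u)=\int u^2e^f,\qquad \mathcal Q(u)=\int(|\partial u|^2_\omega-u^2)e^f.$$
The eigenvalues of $\mathcal Q$ relative to $\mathcal B$ are $-1,\lambda_1-1,\lambda_2-1,\dots$.

Let $u\in E$. Then $V$ is holomorphic and $\mathrm{div}\,V=-u$. Two integrations by parts give
$$\int f_{j\bar k}V^j\overline{V^k}=\int f_jV^ju=\int f(u^2-|\partial u|_0^2).$$
By (9),
$$Q_\theta(u)=\int f(|\partial u|_0^2-u^2)-\int\alpha_{j\bar k}V^j\overline{V^k}.$$
The coefficients $e^f$ and $e^fg^{j\bar k}$ of $\mathcal Q$ are polynomials in $\alpha$. Expanding them and using (17) and Proposition 4, we obtain
$$\mathcal Q(u)=Q_\theta(u)+O(\varepsilon^2)\|u\|_2^2,\qquad \mathcal B(u)=(1+O(\varepsilon))\|u\|_2^2.\tag{19}$$
By (8), functions in $E$ have $\omega$-mean zero. The min–max principle gives $\lambda_k-1\le\sigma_k+C\varepsilon^2$.

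Now let $v\perp\mathbb R\oplus E$ in $L^2(m_0)$. The pointwise lower bound on $\omega$ gives
$$\int|\partial v|_\omega^2e^f\ge(1-C\varepsilon)\int|\partial v|_0^2.$$
The Sobolev inequality and $\|e^f-1\|_n\le C\varepsilon$ give $\mathcal B(v)\le\|v\|_2^2+C\varepsilon\|v\|^2_{W^{1,2}}$. The unperturbed cross term between $u\in E$ and $v$ vanishes, and the coefficients are perturbed by $O(\varepsilon)$ in $L^2$. Hence
$$\mathcal Q(v)\ge c\|v\|_{W^{1,2}}^2,\qquad |\mathcal Q(u,v)|\le C\varepsilon\|u\|_2\|v\|_{W^{1,2}}.$$
The first inequality gives $\lambda_{N_Z+1}\ge1+c$.

Suppose that $u\in E$ is orthogonal to the first $k-1$ eigenvectors of $Q_\theta$. Then (19) and Young's inequality give
$$\mathcal Q(u+v)\ge(\sigma_k-C\varepsilon^2)\|u\|_2^2+\tfrac c2\|v\|^2_{W^{1,2}}\ge(\sigma_k-C'\varepsilon^2)\,\mathcal B(u+v).$$
These functions $u+v$ form a subspace of codimension $k$. So $\lambda_k-1\ge\sigma_k-C'\varepsilon^2$.

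Finally, suppose that $\sigma_{n^2+1}/\varepsilon\to0$ along a subsequence. By (10), we may assume that $\theta/\varepsilon$ converges weakly to a nonzero closed positive $(1,1)$-current $\Theta$. The form $Q_\Theta$ then has a null space of dimension at least $n^2+1$. For $u$ in this null space, positivity and the Cauchy–Schwarz inequality give $\iota_{J\nabla u}\Theta=0$.

Let $\mathfrak h$ be the space of holomorphic Killing fields $X$ with $\iota_X\Theta=0$. Such fields satisfy $\mathcal L_X\Theta=0$, and $\iota_{[X,Y]}=[\mathcal L_X,\iota_Y]$. So $\mathfrak h$ is a Lie algebra, of dimension at least $n^2+1$.

A group of holomorphic isometries of dimension at least $n^2+1$ acts transitively [CWZ, Lemma 3.3]. Hence $\mathfrak h$ spans every tangent space. This forces $\Theta=0$, a contradiction. ∎

## 7. Distances

Write $d_0=d_{\omega_0}$. The $L^p$ estimate for $\alpha$ does not control $\alpha$ along an individual geodesic. To keep the linear rate, we also use the one-sided bound on $dd^cf$. In this section $p=4n$.

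**Lemma 6.** *Let $v$ be the mean-zero solution of $\Delta_0v=f-\int f$. Every unit-speed $\omega_0$-geodesic $\gamma$ of length at most $\mathrm{diam}(Z,\omega_0)$ satisfies*
$$\int_\gamma dd^cv(\dot\gamma,J\dot\gamma)\le C\varepsilon.$$

*Proof.* By subdivision, it suffices to treat segments of length at most a small fixed constant. The metric $\omega_0$ is real analytic, so its geodesics extend to holomorphic discs of uniform size. We can therefore choose holomorphic coordinates $z=(z_1,z')$ in which $\gamma(t)=(t,0)$. By compactness of the unit tangent bundle, these charts can be chosen with uniform size and uniform smooth bounds on the metric and its inverse. In such a chart, $dd^cv(\dot\gamma,J\dot\gamma)=2v_{1\bar1}$.

Let $\chi\geq0$ be a fixed cutoff in the chart, equal to $1$ near the segment. By Proposition 4, $\|v\|_{W^{2,p}}\le C\varepsilon$. Apply $\partial_1\partial_{\bar1}$ to the equation for $v$. The commutator terms contain at most three derivatives of $v$, so
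$$\Delta_0(\chi v_{1\bar1})=\chi f_{1\bar1}+\mathrm{div}A+B,\qquad\|A\|_p+\|B\|_p\le C\varepsilon.$$

Normalize the Green function so that $0\le G\le Cd_0^{2-2n}$. It satisfies $|\nabla G|\le Cd_0^{1-2n}$. Since $p>2n$, the terms $A$ and $B$ and the mean value contribute at most $C\varepsilon$ to Green's formula. Choose $C_1$ with $C_1\varepsilon-f_{1\bar1}\ge0$. With $dz$ denoting Lebesgue measure,
$$v_{1\bar1}(t,0)\le C\varepsilon+C\int|z-(t,0)|^{2-2n}\,\chi\,(C_1\varepsilon-f_{1\bar1})\,dz.$$

Integrate in $t$, using $\int_{\mathbb R}|z-(t,0)|^{2-2n}dt\le C|z'|^{3-2n}$. The resulting weight does not depend on $z_1$, so we can integrate by parts in $z_1$:
$$\int v_{1\bar1}(t,0)\,dt\le C\varepsilon+C\int|z'|^{3-2n}\,(C_1\varepsilon\chi-f\chi_{1\bar1})\,dz\le C\varepsilon.$$
The last step is Hölder's inequality. Indeed, $\|f\|_p\le C\varepsilon$, and $|z'|^{3-2n}\in L^{p'}_{loc}$ because $z'\in\mathbb R^{2n-2}$ and $p>2n-2$. ∎

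**Proposition 7.** *We have $|d_\omega-d_0|\le C\varepsilon$.*

*Proof.* The bound $d_\omega\ge d_0-C\varepsilon$ follows from Proposition 4.

For the upper bound, write $\varphi=v+v'$. The function $\mathrm{tr}_0\beta$ is constant. So $\Delta_0v'$ equals $\mathrm{tr}_0\alpha-f$ minus its mean. By (17) and Proposition 4,
$$\|\nabla^2v'\|_p\le C\varepsilon^2.$$

Let $\gamma$ be a minimizing $\omega_0$-geodesic from $x$ to $x'$. Choose $k$ uniformly in the $\varepsilon$-ball about the identity of the isometry group of $\omega_0$. Since $Z$ is homogeneous, the law of $k\gamma(t)$ has density at most $C\varepsilon^{-2n}$. The average of $\int_{k\gamma}|\nabla^2v'|$ is therefore at most $C\varepsilon^{2-2n/p}\le C\varepsilon$. Fix $k$ for which this bound holds.

By (13), Lemma 6 and $\sqrt{1+t}\le1+t/2$, the geodesic $\tilde\gamma=k\gamma$ gives
$$d_\omega(kx,kx')\le d_0(x,x')+\tfrac12\int_{\tilde\gamma}\alpha(\dot{\tilde\gamma},J\dot{\tilde\gamma})\le d_0(x,x')+C\varepsilon.$$

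It remains to move the endpoints. We have $|\nabla^0d_\omega(x,\cdot)|\le1+C|\alpha|$ almost everywhere. Morrey's inequality on an $\omega_0$-ball of radius $C\varepsilon$ gives
$$d_\omega(x,kx)\le C\varepsilon\big(1+\varepsilon^{-2n/p}\|\alpha\|_p\big)\le C\varepsilon.$$
The same bound holds at $x'$. ∎

**Proposition 8.** *The distance $h=d_{GH}((Z,\omega),(Z,\omega_0))$ satisfies $h\ge c\varepsilon$.*

*Proof.* Suppose that $h/\varepsilon\to0$ along a subsequence. Choose Borel maps $\Psi:Z\to Z$ with
$$|d_0(\Psi x,\Psi x')-d_\omega(x,x')|\le4h.$$
By Proposition 7, $\Psi$ distorts $d_0$ by at most $C\varepsilon$. So a subsequence converges uniformly to an isometry of $(Z,d_0)$.

Compose $\Psi$ on the left with an isometry so that $s=\sup_xd_0(x,\Psi x)$ is minimal. Then $s\to0$. Write $\Psi x=\exp_xW(x)$ with $|W|\le s$. Fix a positive $r_0$ below the injectivity radius. For every fixed $r>0$, uniformly on $r\le d_0(x,x')\le r_0$,
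$$d_0(\Psi x,\Psi x')-d_0(x,x')=\langle\nabla_xd_0,W(x)\rangle+\langle\nabla_{x'}d_0,W(x')\rangle+O(s^2).\tag{20}$$

We claim that $s\le C\varepsilon$. Otherwise $s/\varepsilon\to\infty$ along a subsequence, and the linear expression in (20), evaluated on $W/s$, tends to zero. Cover $Z$ by finitely many small balls, each with $2n$ fixed nearby points $x'$ whose distance functions are smooth with uniformly independent gradients on the ball.

We may assume that $W/s$ converges at these finitely many points. By (20), $W/s$ then converges uniformly on $Z$ to a smooth vector field. This field preserves small distances to first order, so it is Killing. Composing $\Psi$ with its flow for time $-s$ reduces the displacement to $o(s)$. This contradicts minimality and proves the claim.

Now average (20) over the endpoints of geodesic segments of length $r_0$, using Liouville measure. Both linear terms average to zero, since this measure is invariant under the geodesic flow and under reversal. So the average of $d_\omega(x,x')$ is $r_0+O(h+\varepsilon^2)$.

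On the other hand, $d_\omega(x,x')$ is at most the $\omega$-length of the segment. By (10), its average is therefore at most
$$r_0+\frac{r_0}{2n}\int\mathrm{tr}_0\alpha\le r_0-\frac{r_0}{2n}\varepsilon.$$
Hence $\varepsilon\le C(h+\varepsilon^2)$, a contradiction. ∎

## 8. Conclusion and sharpness

*Proof of Theorem A.* Proposition 2 and the normalization (8) give the identification of $M$ with $Z$. By (18), $\delta$ and $\varepsilon$ are comparable. Part (a) follows from Propositions 5, 7 and 8. Parts (b) and (c) follow from Propositions 4 and 7. Part (d) follows from Proposition 5. ∎

*Proof of Corollary B.* The three quantities are nonnegative and bounded above in terms of $n$. If comparability failed along a sequence, one of them would tend to zero along a subsequence.

In each case it follows that $\lambda_{n^2+3}\to1$. Indeed, a volume deficit tending to zero implies Gromov–Hausdorff convergence to $\mathbb{CP}^n$ [DSS], and such convergence implies convergence of the eigenvalues [CC, III].

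Theorem A then applies. The bound $\lambda_{N_Z+1}\ge1+1/C$ forces $Z=\mathbb{CP}^n$. Since $n^2+1\le n^2+3\le n^2+2n$, part (a) gives comparability, a contradiction. ∎

**The rate is optimal.** The bounds in (a) are two-sided, and the metrics $\omega_0/(1+\delta)$ realize every small value of $\delta$.

**The index is optimal** (compare [W, Theorem 1.2]). Fix $0<b<1$. On $S^2$ consider
$$g_k=\frac{dx^2}{\phi_k}+\phi_k\,dt^2,\qquad \phi_k=1-x^2+\frac{b^{-1}-1}{k}(1-x^{2k}),$$
where $x\in[-1,1]$ and $t\in\mathbb R/2\pi b\mathbb Z$.

These metrics are smooth, because $|\phi_k'(\pm1)|=2/b$. They have curvature $-\phi_k''/2\ge1$ and area $4\pi b$. Testing with the function $x$ gives
$$1\le\lambda_1(g_k)\le\frac{\int_{-1}^1\phi_k\,dx}{2\int_{-1}^1 x^2\,dx}\to1.$$

The products $\mathbb{CP}^{n-1}\times(S^2,g_k)$ therefore satisfy $\mathrm{Ric}(\omega)\ge\omega$ and $\lambda_{n^2}\to1$. Their volume is $b\,\mathrm{Vol}(\mathbb{CP}^{n-1}\times\mathbb{CP}^1)$, which is smaller than the volume of every model. By volume convergence, they stay a definite Gromov–Hausdorff distance from all models. So $n^2+1$ cannot be replaced by $n^2$ in Theorem A.
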